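\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{On the occupation times of\\ step-reinforced random walks}
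\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish a Darling--Kac theorem, with a converse, for step-reinforced random walks on $\Z$ and $\Z^2$. For every symmetric recurrent step distribution and every reinforcement parameter $p<1/2$, we determine whether the process counting returns to the origin has a scaling limit. The only possible limits are local times of noise reinforced stable processes and gamma variables. In the plane the limit always exists and has shape parameter $1-2p$, without any moment assumption. First and second order limit theorems for additive functionals follow.
\end{abstract}

\section{Introduction}

A step-reinforced random walk has a long memory: at each time, it either repeats one of its former steps or tries a new one. We ask how often such a walk comes back to its starting point, and more generally how its additive functionals grow.

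Let $S$ be a recurrent random walk started from $0$, whose step distribution $\mu$ generates the group $\Z^d$; thus $d=1$ or $2$. Fix $p\in(0,1)$. The reinforced version $\hat S_n=\hat X_1+\dots+\hat X_n$ is obtained by Simon's algorithm \cite{Simon}. The first step has law $\mu$. For $i\geq2$, with probability $p$ the step $\hat X_i$ repeats one of $\hat X_1,\dots,\hat X_{i-1}$, picked uniformly. Otherwise it is an \emph{innovation}, that is, an independent sample from $\mu$. We write $u(k)=\P(S_k=0)$, $\hat u(k)=\P(\hat S_k=0)$ and
$$G(n)=\sum_{k=0}^n u(k),\qquad \hat G(n)=\sum_{k=0}^n\hat u(k),\qquad N_n=\sum_{k=1}^n\ind{\hat S_k=0}.$$

Without reinforcement, our question is answered by the theorem of Darling and Kac \cite{DK}. The number of returns can be normalized to have a non-degenerate limit if and only if $G$ varies regularly. The limit is then a Mittag-Leffler variable. It is exponential when $G$ varies slowly, as for the planar simple walk \cite{ET}.

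With reinforcement, Bertoin has treated the elephant random walk on $\Z$, whose steps are $\pm1$ \cite{Zero}, and noise reinforced Bessel processes \cite{Bes}; see \cite{Fang} for the critical elephant walk. He found limits that are not Mittag-Leffler variables. These processes are time-inhomogeneous Markov processes which can be reduced to a Brownian motion or a Bessel process. For a general $\mu$, the walk $\hat S$ is not Markovian, and with heavy tails no such reduction is available for its scaling limit either. The literature provides scaling limits \cite{Businger,NRLP,Univ}, recurrence under moment conditions \cite{CL,QinE,Qin} and upper bounds on transition probabilities \cite{PQ}, but to our knowledge no limit theorem for occupation times in this generality.

Let $\varphi$ be the characteristic function of $\mu$ and $\psi=1-\varphi$. We assume throughout the \emph{sector condition}
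\begin{equation}\label{E:sector}
|\Im\psi|\leq C\Re\psi,
\end{equation}
and that $p$ is \emph{admissible}: for some $\beta\in[1,2]$ with $\beta p<1$,
\begin{equation}\label{E:adm}
|\psi(j\theta)|\leq Cj^\beta|\psi(\theta)|\qquad\text{for all $\theta$ and all integers }j\geq1.
\end{equation}
The sector condition holds when $\mu$ is symmetric, or centered with finite variance. Inequality \eqref{E:adm} is always true for $\beta=2$, see \eqref{E:sub}, so \emph{every $p<1/2$ is admissible}.

We say that we are in the \emph{stable case} if $d=1$ and $S_n/a_n$ converges in law to a stable variable with index $\alpha\in(1,2]$ and characteristic function $\e^{-\Psi}$. Then $n\psi(\theta/a_n)\to\Psi(\theta)$, so \eqref{E:sector} holds. By Potter's bounds \cite{BGT}, $p$ is then admissible exactly when $\alpha p<1$, which is the whole subcritical regime.

For $x>0$, let $Y^x$ vanish on $[0,x)$ and be such that $(Y^x(x\e^s))_{s\geq0}$ is a Yule process with birth rate $p$ started from $1$. The \emph{noise reinforced stable process} $\hat\xi$ of \cite{Businger,NRLP} is characterized by
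\begin{equation}\label{E:xi}
\E\exp\Big(\ii\sum_j\theta_j\hat\xi_{t_j}\Big)=\exp\Big(-(1-p)\int_0^\infty\E\,\Psi\Big(\sum_j\theta_jY^x(t_j)\Big)\dd x\Big).
\end{equation}

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] In the stable case, the local time
$$\Lambda_t=\lim_{\eps\to0+}\frac1{2\eps}\int_0^t\ind{|\hat\xi_s|<\eps}\dd s$$
exists in $\mathrm L^2(\P)$, has positive mean for $t>0$, and has a continuous version. For the topology of locally uniform convergence,
$$\Big(\frac{a_n}{n}N_{\lfloor nt\rfloor}\Big)_{t\geq0}\Longrightarrow(\Lambda_t)_{t\geq0}.$$
\item[(ii)] Suppose that $G$ varies slowly and that $\hat G(n)/G(n)\to\kappa$. Then $0<\kappa<\infty$, and $N_n/G(n)$ converges in law to a variable with density $x^{\kappa-1}\e^{-x}/\Gamma(\kappa)$. Moreover $(N_{\lfloor nt\rfloor}-N_n)/G(n)\to0$ in probability for every $t>0$.
\item[(iii)] If $d=2$ and $p<1/2$, then the assumptions of (ii) are always fulfilled, with $\kappa=1-2p$.
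\end{enumerate}
\end{theorem}

When $\Psi(\theta)=\theta^2/2$, the process $|\hat\xi|$ is a noise reinforced Bessel process of dimension $1$. Then $\Lambda$ is the local time constructed in \cite{Bes}, by Propositions 5.1 and 5.2 there. That local time, whose moments are explicit, is thus universal for the Gaussian domain of attraction.

Our second result says that the list is complete.

\begin{theorem}\label{T2}
Suppose that for some constants $b_n>0$, in the sense of finite-dimensional distributions,
\begin{equation}\label{E:conv}
\big(b_n^{-1}N_{\lfloor nt\rfloor}\big)_{t>0}\Longrightarrow(Z_t)_{t>0},\qquad\text{where }\P(Z_1>0)>0.
\end{equation}
Then $G$ varies regularly, with an index $\rho\in[0,1/2]$. If $\rho=0$, the assumptions of Theorem \ref{T1}(ii) hold. If $\rho>0$ and $\mu$ is symmetric, we are in the stable case with $\alpha=1/(1-\rho)$.
\end{theorem}

For symmetric recurrent $\mu$ and $p<1/2$, we therefore have a necessary and sufficient condition for \eqref{E:conv}, with no further hypothesis. It differs from the classical one, because on the line slow variation of $G$ is no longer sufficient (Remark \ref{R}). Note that our converse assumes the convergence of finite-dimensional distributions, whereas that of \cite{DK} needs only one-dimensional ones.

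We turn to additive functionals $A_n(f)=\sum_{k=1}^nf(\hat S_k)$. Both parts of \cite[Theorem 1.1]{Bes} have general counterparts.

\begin{theorem}\label{T3}
Assume \eqref{E:conv}. The following hold in the sense of finite-dimensional distributions.
\begin{enumerate}
\item[(i)] If $f$ is summable, then $b_n^{-1}A_{\lfloor nt\rfloor}(f)\Longrightarrow Z_t\sum_xf(x)$.
\item[(ii)] If $f$ has finite support and sums to zero on each cyclic class of $S$, then $b_n^{-1/2}A_{\lfloor nt\rfloor}(f)\Longrightarrow W(\sigma^2Z_t)$. Here $W$ is a Brownian motion independent of $Z$, and
$$\sigma^2=\sum_xf(x)^2+2\sum_{k\geq1}\sum_xf(x)\,\E f(x+S_k).$$
\end{enumerate}
\end{theorem}

As in \cite{DK} we compute moments, and the difficulty is to replace the renewal property. Section \ref{sec:cl} recalls the representation of $\hat S$ by clusters of repeated steps \cite{Kursten,Businger,NRLP}. In Section \ref{sec:ret} we estimate joint return probabilities. Steps that have not yet been repeated provide upper bounds, in the spirit of \cite{PQ} and of Berman's local nondeterminism \cite{Berman}.

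The key result is Proposition \ref{P:rec}, which requires no regularity of $\mu$. When the gaps between returns have different orders of magnitude, the joint probability factorizes, and only those gaps which are longer than all previous ones feel the reinforcement. Gamma laws then come from the records of a random permutation; related moments occur for Gaussian processes in \cite{SXY}. The short gaps reveal the non-reinforced Green function, and this yields the converse. The three theorems are proved in Sections \ref{sec:T1}, \ref{sec:T2} and \ref{sec:add}.

\section{Clusters of repeated steps}\label{sec:cl}

Two times belong to the same \emph{cluster} $\cC$ if the corresponding steps stem from the same innovation. Given the partition into clusters, the steps attached to the clusters are i.i.d.\ with law $\mu$.

For an interval $I$ of integers, let $s(I)$ be the number of innovations made during $I$ and not repeated during $I$. These variables are independent for disjoint intervals. Let $\nu_j(I)$ be the number of clusters with $|\cC\cap I|=j$. We fix $\gamma\in(\beta,1/p)$. Positive constants $c,C$ may change from line to line.

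\begin{lemma}\label{L:cl}
For every $I=(k,k+\tau]$:
\begin{enumerate}
\item[(i)] $\P(s(I)<c\tau)\leq C\e^{-c\tau}$;
\item[(ii)] $\E\sum_\cC|\cC\cap I|^\gamma\leq C\tau$;
\item[(iii)] $\E(\tau-\nu_1(I))\leq C\tau(\tau/k)^{1-1/\gamma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J$ consist of the last $\lceil(1-p)\tau/4\rceil$ times in $I$. For $i\in J$, set $\zeta_i=1$ if the $i$-th step is an innovation, $\zeta_i=-1$ if it is copied from a time in $J$, and $\zeta_i=0$ otherwise. These variables are independent, $\E\zeta_i\geq(1-p)/2$, and $s(I)\geq\sum_J\zeta_i$. Hoeffding's inequality applies.

(ii) Put $\Sigma_l=\sum_\cC|\cC\cap(0,l]|^\gamma$ and pick $p'\in(\gamma p,1)$. A cluster of size $j$ at time $l$ receives the next step with probability $pj/l$, and
$$pj\big((j+1)^\gamma-j^\gamma\big)\leq p'j^\gamma+Cj.$$
Hence $\E(\Sigma_{l+1}-\Sigma_l)\leq C+p'\,\E\Sigma_l/l$. By induction $\E\Sigma_l=O(l)$, so $\E(\Sigma_{l+1}-\Sigma_l)$ is bounded. Finally $\sum_\cC|\cC\cap I|^\gamma\leq\Sigma_{k+\tau}-\Sigma_k$ by convexity.

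(iii) At most $\tau$ clusters meet $I$. By H\"older's inequality, a time $l+1\in I$ joins a cluster which has already met $I$ with probability at most $\tau^{1-1/\gamma}\E(\Sigma_l^{1/\gamma})/l\leq C(\tau/k)^{1-1/\gamma}$. The quantity $\tau-\nu_1(I)$ is at most twice the number of such times.
\end{proof}

For $\bk=(k_1,\dots,k_m)$ with $0=k_0<k_1<\dots<k_m$, we always write
$$I_i=(k_{i-1},k_i],\qquad\tau_i=k_i-k_{i-1},\qquad n_i(\cC)=|\cC\cap I_i|.$$
We need the following law of large numbers, see \cite[Section 3]{NRLP}. Suppose that $k_i/n\to t_i$, where $0=t_0<t_1<\dots<t_m$. Then for each $v\neq0$ in $\Z_+^m$, in probability,
\begin{equation}\label{E:lln}
n^{-1}\#\{\cC:(n_i(\cC))_i=v\}\longrightarrow\eta_\bt(v),
\end{equation}
where
$$\eta_\bt(v)=(1-p)\int_0^\infty\P\big((Y^x(t_i)-Y^x(t_{i-1}))_i=v\big)\dd x.$$
Indeed, on the time scale $n$, the size of a cluster born near time $xn$ converges to $Y^x$, and two such clusters are asymptotically independent. This gives the convergence of the first two moments.

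For $m=1$ and $t_1=1$ we simply write $\eta(j)=(1-p)\int_0^1x^p(1-x^p)^{j-1}\dd x$. One has $\sum j\eta(j)=1$ and $\sum j^\gamma\eta(j)<\infty$, and $\sum j^2\eta(j)=1/(1-2p)$ if $p<1/2$. Set
$$\hat\psi(\theta)=\sum_{j\geq1}\eta(j)\psi(j\theta).$$
This function satisfies the sector condition. Since $\Re\hat\psi\geq\eta(1)\Re\psi$, admissibility gives $|\hat\psi|\asymp|\psi|$.

\section{Returns to the origin after reinforcement}\label{sec:ret}

We begin with some standard Fourier analysis; see \cite{Spitzer}. Integrals on the torus $\T=(-\pi,\pi]^d$ are taken with respect to the uniform probability measure. The Cauchy--Schwarz inequality gives
\begin{equation}\label{E:sub}
\begin{gathered}
|\psi(x+y)|^{1/2}\leq|\psi(x)|^{1/2}+|\psi(y)|^{1/2},\\
|\varphi(x+y)-\varphi(x)\varphi(y)|\leq2|\psi(x)\psi(y)|^{1/2}.
\end{gathered}
\end{equation}
The first inequality also holds for the even function $\tilde\psi=1-|\varphi|^2$. Further, $\tilde\psi\leq2|\psi|$, $|\varphi|\leq\e^{-\tilde\psi/2}$ and $\Re\psi(\theta)\geq c|\theta|^2$.

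Let $r$ be the period of $S$. The set $\Theta=\{|\varphi|=1\}$ is a cyclic group of order $r$, and translation by a suitable generator multiplies $\varphi$ by $\e^{2\pi\ii/r}$. Let $D$ be the set of points of $\T$ that are closer to $0$ than to any other point of $\Theta$. By \eqref{E:sector}, we have $\tilde\psi\geq c|\psi|$ on $D$.

Given the clusters, the increments of $\hat S$ over $I_1,\dots,I_m$ have characteristic function
$$\Phi(\theta)=\prod_\cC\varphi\Big(\sum_in_i(\cC)\theta_i\Big),\qquad\theta\in\T^m.$$
Setting $e_r(\tau)=r\ind{r\text{ divides }\tau}$, we get
\begin{equation}\label{E:inv}
P(\bk):=\P(\hat S_{k_1}=\dots=\hat S_{k_m}=0)=\prod_ie_r(\tau_i)\int_{D^m}\E\Phi(\theta)\,\dd\theta.
\end{equation}

Next, for $s>0$, put
$$R(s)=\int_\T\Re\frac{\dd\theta}{s+\psi}=\sum_{k\geq0}\frac{u(k)}{(1+s)^{k+1}},\qquad\hat R(s)=\int_\T\Re\frac{\dd\theta}{s+\hat\psi}.$$
The subadditivity of $G$ and the sector condition yield
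\begin{equation}\label{E:G}
G(n)\asymp R(1/n)\asymp\hat R(1/n)\asymp\int_\T\frac{\dd\theta}{1/n+|\psi|}.
\end{equation}
In particular $G(n)=O(\sqrt n)$, and $G(n)=O(\log n)$ if $d=2$.

Since $u$ may be very irregular, we measure errors through their partial sums. Call \emph{gauge} a non-increasing function $w\geq0$ such that $\sum_{\tau=1}^nw(\tau)\leq G(n)$ for all $n$. This implies $w(n)\leq G(n)/n$. By \eqref{E:G}, for every $c>0$,
$$w_c(\tau)=\int_\T\e^{-c\tau|\psi|}\dd\theta\geq\e^{-2c\tau}$$
is a constant multiple of a gauge. An average of gauges is a gauge. For fixed $m$, this lets us merge finitely many errors of the form $\eps\prod_iw(\tau_i)$ into one, at the cost of a constant factor.

For $A>0$, define
$$B_A=\{\theta\in D^m:\tau_i|\psi(\theta_i)|\leq A\text{ for all }i\}.$$
Its measure is at most $\e^{mA}\prod_iw_1(\tau_i)$.

\begin{lemma}\label{L:dom}
\begin{enumerate}
\item[(i)] With constants that do not depend on $m$ or $\bk$,
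$$\int_{\T^m}\E|\Phi|\,\dd\theta\leq\prod_iCw_c(\tau_i).$$
\item[(ii)] For every $m$ and $\eps>0$, there exist $A$ and a gauge $w$ such that, whenever $\min_i\tau_i\geq A$,
$$\int_{D^m\setminus B_A}\E|\Phi|\,\dd\theta\leq\eps\prod_iw(\tau_i).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $s_i=s(I_i)$, and keep in $|\Phi|$ only the clusters counted by one of the $s_i$. A cluster counted by $s_i$ contributes $|\varphi(\theta_i+\sum_{j>i}n_j(\cC)\theta_j)|$. Integrate successively in $\theta_1,\dots,\theta_m$, using H\"older's inequality and translation invariance each time. This gives
\begin{equation}\label{E:holder}
\int_{\T^m}|\Phi|\,\dd\theta\leq\prod_i\int_\T|\varphi|^{s_i}\dd\theta.
\end{equation}
The $s_i$ are independent, and $\E\int|\varphi|^{s_i}\leq Cw_c(\tau_i)$ by Lemma \ref{L:cl}(i).

(ii) Put $V_i=\sum_\cC n_i(\cC)^\beta$ and $Q=\sum_\cC\tilde\psi(\sum_in_i(\cC)\theta_i)$, so that $|\Phi|\leq\e^{-Q/2}$. Apply the subadditivity of $\tilde\psi^{1/2}$ and \eqref{E:adm} to each cluster counted by $s_i$. Summing over these clusters, we obtain
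\begin{equation}\label{E:lnd}
s_i\tilde\psi(\theta_i)\leq C\Big(Q+\sum_{j>i}V_j|\psi(\theta_j)|\Big).
\end{equation}
Fix $K$ large, and split the expectation according to three events.

First, suppose that $s_i\geq c\tau_i$ and $V_i\leq K\tau_i$ for all $i$. Backward induction in \eqref{E:lnd} gives $Q\geq4c_K\sum_i\tau_i|\psi(\theta_i)|$ on $D^m$, for some $c_K>0$. This event thus contributes at most $\e^{-c_KA}\prod_iw_{c_K}(\tau_i)$.

Second, suppose that all $s_i\geq c\tau_i$ but some $V_i>K\tau_i$. By \eqref{E:holder} and Lemma \ref{L:cl}(ii), the contribution is at most $CK^{-1}\prod_iw_c(\tau_i)$.

Third, by \eqref{E:holder} and independence, the event $\{s_i<c\tau_i\}$ contributes at most $C\e^{-c\tau_i}\prod_{j\neq i}w_c(\tau_j)$. Here $\e^{-c\tau_i}\leq\e^{-cA/2}w_{c/4}(\tau_i)$. It remains to choose first $K$ and then $A$.
\end{proof}

Part (i) bounds the probability of any prescribed positions at times $k_1,\dots,k_m$. In particular, the number of visits to $x$ up to time $n$, divided by $G(n)$, is bounded in every $\mathrm L^m(\P)$, uniformly in $x$ and $n$.

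We next consider a single interval $I=(k,k+\tau]$, and write $\Phi_I(\theta)=\prod_\cC\varphi(|\cC\cap I|\theta)$.

\begin{lemma}\label{L:one}
Fix $A$ and let $\tau\to\infty$. Uniformly on $\{\tau|\psi(\theta)|\leq A\}$,
$$\E|\Phi_I-\e^{-\tau\psi}|\to0\ \text{ if }\tau/k\to0,\qquad\E|\Phi_I-\e^{-\tau\hat\psi}|\to0\ \text{ if }k/\tau\to0.$$
\end{lemma}

\begin{proof}
We have $\Phi_I(\theta)=\prod_j\varphi(j\theta)^{\nu_j(I)}$. Discarding the factors with $j>M$ changes this product by at most $\sum_{j>M}\nu_j(I)|\psi(j\theta)|$. By \eqref{E:adm} and Lemma \ref{L:cl}(ii), the mean of this sum is at most $CAM^{\beta-\gamma}$. The same bound holds for the tail of the series defining $\tau\hat\psi$.

For $j\leq M$, the quantity $\tau\psi(j\theta)$ stays bounded, so it suffices to find the limit in probability of $\nu_j(I)/\tau$. If $\tau/k\to0$, it is $\ind{j=1}$ by Lemma \ref{L:cl}(iii). If $k/\tau\to0$, it is $\eta(j)$ by \eqref{E:lln}, because $|\nu_j(I)-\nu_j((0,k+\tau])|\leq k$.
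\end{proof}

Say that $i$ is a \emph{record} if $\tau_i>\tau_j$ for all $j<i$. Set $q_i=\hat u(\tau_i)$ if $i$ is a record, and $q_i=u(\tau_i)$ otherwise. Here is our substitute for the renewal property.

\begin{proposition}\label{P:rec}
For every $m$ and $\eps>0$, there exist $K$ and a gauge $w$ such that
$$\Big|P(\bk)-\prod_iq_i\Big|\leq\eps\prod_iw(\tau_i)$$
whenever $\min_i\tau_i\geq K$ and $\tau_i/\tau_j\notin[1/K,K]$ for all $i\neq j$.
\end{proposition}

\begin{proof}
Let $\chi_i$ be the characteristic function of $\hat S_{\tau_i}$ if $i$ is a record, and that of $S_{\tau_i}$ otherwise. Then $\prod q_i$ is given by \eqref{E:inv} with $\prod\chi_i(\theta_i)$ in place of $\E\Phi(\theta)$.

For $A$ large, the integrals of both functions over $D^m\setminus B_A$ are errors of the announced form. This follows from Lemma \ref{L:dom}, applied with $m$ intervals and with a single one, and from the bound $|\varphi|\leq\e^{-c|\psi|}$ on $D$. In view of the measure of $B_A$, it remains to check that $\E\Phi-\prod\chi_i\to0$ uniformly on $B_A$ as $K\to\infty$, with $A$ fixed.

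Iterating \eqref{E:sub} gives
$$\Big|\varphi\Big(\sum_ix_i\Big)-\prod_i\varphi(x_i)\Big|\leq2\sum_{i<j}|\psi(x_i)\psi(x_j)|^{1/2}.$$
Hence, for $\theta\in B_A$,
$$\Big|\Phi(\theta)-\prod_i\Phi_{I_i}(\theta_i)\Big|\leq CA\sum_{i,j:\,\tau_i<\tau_j}\ \sum_\cC\Big(\frac{n_i(\cC)^\beta}{\tau_i}\Big)^{1/2}\Big(\frac{n_j(\cC)^\beta}{\tau_j}\Big)^{1/2}.$$
At most $\tau_i$ clusters meet $I_i$, so H\"older's inequality and Lemma \ref{L:cl}(ii) give
$$\E\sum_{\cC:\,n_i(\cC)>0}n_j(\cC)^\beta\leq C\tau_i^{1-\beta/\gamma}\tau_j^{\beta/\gamma}.$$
By the Cauchy--Schwarz inequality, $\E|\Phi-\prod\Phi_{I_i}|\leq CAK^{-(1-\beta/\gamma)/2}$.

Finally, $k_{i-1}\leq m\tau_i/K$ if $i$ is a record, and $\tau_i\leq k_{i-1}/K$ if it is not. By Lemma \ref{L:one}, both $\Phi_{I_i}$ and $\chi_i$ are close to $\e^{-\tau_i\hat\psi}$ in the first case. Both are close to $\e^{-\tau_i\psi}$ in the second.
\end{proof}

We conclude this section by comparing the two Green functions.

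\begin{corollary}\label{C:G}
\begin{enumerate}
\item[(i)] We have $\sum_k\e^{-sk}\hat u(k)\sim\hat R(s)$ as $s\to0+$, and $\hat G\asymp G$.
\item[(ii)] The following are equivalent: $G$ varies slowly; $\hat G$ varies slowly; $nw_c(n)=o(G(n))$ for every $c>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Lemmas \ref{L:dom} and \ref{L:one}, for every $\eps>0$ there is a gauge $w$ such that, for large $k$,
$$\Big|\hat u(k)-e_r(k)\int_D\e^{-k\hat\psi}\dd\theta\Big|\leq\eps w(k).$$
For bounded $z$ in the sector, $\sum_ke_r(k)\e^{-kz}=1/z+O(1)$. The first claim then follows from \eqref{E:G}.

Next, $\hat u\leq Cw_c$ gives $\hat G\leq CG$. It also shows that the terms with $k>Mn$ contribute at most $C\e^{-M}G(n)$ to $\sum\e^{-k/n}\hat u(k)$, whereas the whole sum is at least $cG(n)$. For $M$ large and fixed, we get $\hat G(Mn)\geq cG(n)\geq cG(Mn)/M$.

(ii) The third property implies the first two, since $u,\hat u\leq Cw_c$. Conversely, suppose that $G$, and hence $R$, varies slowly. For $z$ in the sector and $s'\geq8s$,
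$$\Re\Big(\frac1{s+z}-\frac1{s'+z}\Big)\geq\frac1{8s}\ind{|z|\leq s}-\frac{s'}{|z|^2}\ind{|z|>\max(s,cs')}.$$
Take $z=\psi(\theta)$ and $s'=2^js$, sum over $3\leq j\leq J+2$, and integrate. Writing $\lambda(s)$ for the measure of $\{|\psi|\leq s\}$, we find
$$\frac{J\lambda(s)}{8s}\leq\sum_{j=3}^{J+2}\big(R(s)-R(2^js)\big)+CR(s),$$
where $C$ does not depend on $J$. Thus $\lambda(s)=o(sR(s))$. If instead $\hat G$ varies slowly, the same argument applies to $\hat\psi$ and $\hat R$, with the same conclusion.

Now $w_c(n)=\int_0^\infty\e^{-x}\lambda(x/(cn))\dd x$, and \eqref{E:G} gives $\lambda(x/(cn))\leq C(1+x)G(n)/n$. Dominated convergence completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec:T1}

\begin{proof}[Proof of (i)]
Here $|\psi|$ varies regularly at $0$ with index $\alpha>1$, so $G(n)\asymp n/a_n$ by \eqref{E:G}. Every gauge thus satisfies $w(n)\leq C/a_n$.

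Let $k_i/n\to t_i$ as in \eqref{E:lln}. Discarding large clusters as in the proof of Lemma \ref{L:one}, we obtain for every $\theta\in\R^m$
$$\E\Phi(\theta/a_n)\longrightarrow\chi_\bt(\theta):=\exp\Big(-\sum_v\eta_\bt(v)\Psi(v\cdot\theta)\Big).$$
By \eqref{E:xi}, $\chi_\bt$ is the characteristic function of $(\hat\xi_{t_i}-\hat\xi_{t_{i-1}})_i$. Lemma \ref{L:dom}(i) and Fatou's lemma give
\begin{equation}\label{E:fatou}
\int_{\R^m}|\chi_\bt(\theta)|\,\dd\theta\leq C^m\prod_i(t_i-t_{i-1})^{-1/\alpha}.
\end{equation}
For fixed $A$ the sets $a_nB_A$ remain bounded. Lemma \ref{L:dom}(ii) therefore yields the local limit theorem
$$a_n^m\int_{D^m}\E\Phi\,\dd\theta\longrightarrow g(\bt):=(2\pi)^{-m}\int_{\R^m}\chi_\bt(\theta)\,\dd\theta.$$

Let $h$ be a step function with compact support, and expand the $m$-th moment of $(a_n/n)\sum_{k\geq1}h(k/n)\ind{\hat S_k=0}$. Terms with a repeated time contribute $O(1/G(n))$. Terms with some $\tau_i\leq\delta n$ contribute $O(G(\lceil\delta n\rceil)/G(n))$, which is small with $\delta$. For the other terms $a_n^mP(\bk)$ is bounded, and \eqref{E:inv} produces a Riemann sum of mesh $r/n$. The moment thus converges to
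\begin{equation}\label{E:mom}
m!\int_{0<t_1<\dots<t_m}h(t_1)\cdots h(t_m)\,g(\bt)\,\dd\bt.
\end{equation}

Consider now the variables $(2\eps)^{-1}\int h(s)\ind{|\hat\xi_s|<\eps}\dd s$. By Fourier inversion and dominated convergence, which \eqref{E:fatou} justifies, the mean of a product of $m$ of them tends to \eqref{E:mom} as their parameters $\eps_1,\dots,\eps_m$ tend to $0$. So they converge in $\mathrm L^2(\P)$, and their limit $\int h\,\dd\Lambda$ has moments \eqref{E:mom}.

These moments are $O(C^mm!)$, hence they determine the law. This proves the convergence of finite-dimensional distributions, and $\E\Lambda_t>0$ because $\hat G\asymp G$. Moreover, \eqref{E:fatou} gives $\E(\Lambda_t-\Lambda_s)^m\leq C^mm!(t-s)^{m(1-1/\alpha)}$, so $\Lambda$ has a continuous version. For monotone processes with a continuous limit, finite-dimensional convergence implies functional convergence.
\end{proof}

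\begin{proof}[Proof of (ii)]
At first, assume only that $G$ varies slowly. By Corollary \ref{C:G}(ii), for each $K$,
$$\max_{\tau\leq n}\ \sum_{\tau/K\leq\tau'\leq K\tau}w_c(\tau')=o(G(n)).$$
Consider the vectors $(\tau_i)\in[1,n]^m$ which violate the conditions of Proposition \ref{P:rec}, or have $\max_i\tau_i>n/m$. Their total weight for $\prod_iw_c(\tau_i)$ is therefore $o(G(n)^m)$. Up to a constant, this weight dominates both $P(\bk)$ and $\prod_iq_i$. On the other vectors, the proposition gives a total error of at most $\eps G(n)^m$. Hence
\begin{equation}\label{E:binom}
\E\binom{N_n}{m}=\sum_{\bk:\,k_m\leq n}P(\bk)=\sum_{1\leq\tau_1,\dots,\tau_m\leq n}\ \prod_iq_i+o(G(n)^m).
\end{equation}

Now suppose that $\hat G/G\to\kappa$. Then $0<\kappa<\infty$ by Corollary \ref{C:G}(i). Under the map $\tau\mapsto G(\tau)/G(n)$, the measures $u/G(n)$ and $\hat u/G(n)$ on $[1,n]$ converge weakly to $\dd x$ and $\kappa\,\dd x$ on $[0,1]$. Denoting by $\mathrm{rec}(x)$ the number of records of $x$, we get
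$$G(n)^{-m}\E N_n^m\longrightarrow m!\int_{[0,1]^m}\kappa^{\mathrm{rec}(x)}\dd x=\kappa(\kappa+1)\cdots(\kappa+m-1).$$
The last equality holds because, in an i.i.d.\ uniform sequence, the events that $i$ is a record are independent and have probabilities $1/i$. These are the moments of the gamma law, and they determine it. The final assertion of (ii) follows from the slow variation of $\hat G$.
\end{proof}

\begin{proof}[Proof of (iii)]
In the plane $w_c(n)=O(1/n)$, so $G$ and $\hat G$ vary slowly. By Corollary \ref{C:G}(i) and Karamata's theorem, we must show that $\hat R(s)/R(s)\to1-2p$. The idea is that recurrence forces $\psi$ to be nearly quadratic at most of the relevant frequencies.

Write $h=\Re\psi$ and $R_0(s)=\int(s+h)^{-1}\dd\theta$, which tends to $\infty$ as $s\to0+$. Let $\Pi_s$ be the probability measure with density $(s+h)^{-1}/R_0(s)$. Below, $o(\cdot)$ refers to convergence in $\Pi_s$-probability.

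Since $h\geq c|\theta|^2$, the integral $\int s(s+h)^{-2}\dd\theta$ is bounded. Hence $s=o(h)$, and $R_0(j^2s)-R_0(s)$ is bounded for each $j\geq1$. The map $\theta\mapsto j\theta$ sends $\T_j=(-\pi/j,\pi/j]^2$ onto $\T$ with Jacobian $j^2$, so
\begin{equation}\label{E:planar}
\int_{\T_j}\Big(\frac{j^2}{j^2s+h(j\theta)}-\frac1{s+h(\theta)}\Big)\dd\theta=O(1).
\end{equation}
By \eqref{E:sub} we have $h(j\theta)\leq j^2h(\theta)$, so the integrand is nonnegative. This has two consequences. First, $h(j\theta)=(j^2+o(1))h(\theta)$. Second, the total variation distance between $\Pi_{j^2s}$ and the image of $\Pi_s$ by $\theta\mapsto j\theta$ tends to $0$.

Let $U\in(-\pi,\pi]$ equal $\theta\cdot S_1$ modulo $2\pi$. Then $\E U^2\asymp h(\theta)$, and
$$2\E(1-\cos U)^2=4h(\theta)-h(2\theta)=o(h(\theta)).$$
By the Cauchy--Schwarz inequality, $\E|U|^3=o(h(\theta))$. Taylor's formula now gives
$$\psi(j\theta)=j^2h(\theta)+\ii j\Im\psi(\theta)+o(h(\theta)).$$
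By \eqref{E:sector}, it follows that $|\Im\psi(j\theta)|\leq(C/j+o(1))h(j\theta)$. Since $j$ is arbitrary, the second consequence of \eqref{E:planar} shows that $\Im\psi=o(h)$.

Therefore $\psi(j\theta)/h(\theta)\to j^2$ in probability. This ratio is bounded by $Cj^2$, so $\hat\psi/h\to\sum j^2\eta(j)=1/(1-2p)$. By bounded convergence,
$$\frac{\hat R(s)}{R_0(s)}=\int\Re\frac{s+h}{s+\hat\psi}\,\dd\Pi_s\longrightarrow1-2p.$$
In the same way $R(s)/R_0(s)\to1$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec:T2}

The variables $N_n/G(n)$ are bounded in every $\mathrm L^m(\P)$, and their means stay away from $0$ for large $n$. If $b_n/G(n)\to\infty$ along a subsequence, then $Z_1=0$ a.s. If $b_n/G(n)\to0$ along a subsequence, then $N_n/G(n)\to0$ in probability along it, hence in mean. Both are impossible, so $b_n\asymp G(n)$, and all moments converge in \eqref{E:conv}.

In particular $\hat G(\lfloor nt\rfloor)/\hat G(n)$ converges for every $t>0$. So $\hat G$ varies regularly with some index $\rho$, and we may take $b_n=\hat G(n)$. By the bounds following \eqref{E:G}, we have $\rho\leq1/2$, and $\rho=0$ if $d=2$. We now use second moments to pass from $\hat G$ to $G$.

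\medskip\noindent\emph{The case $\rho=0$.} Then $G$ varies slowly by Corollary \ref{C:G}(ii), and \eqref{E:binom} gives
$$\E N_n^2=\hat G(n)^2+2\sum_{k\leq n}\hat u(k)G(k)+o(G(n)^2).$$
Thus $\sum_{k\leq n}\hat u(k)G(k)\sim a\hat G(n)^2$ for some $a$, which is positive since $G\asymp\hat G$.

Given $\lambda>1$, sum over $n<k\leq n'$, where $n'$ is the first integer with $\hat G(n')\geq\lambda\hat G(n)$. As $G$ is non-decreasing,
$$(\lambda-1)\hat G(n)G(n)\leq\big(a(\lambda^2-1)+o(1)\big)\hat G(n)^2.$$
Letting $\lambda\downarrow1$ gives $\limsup G/\hat G\leq2a$. The same argument with $\lambda<1$ gives $\liminf G/\hat G\geq2a$. Hence $\hat G/G$ converges.

\medskip\noindent\emph{The case $\rho>0$.} Fix a small $\eps>0$, take $K$ and $w$ from Proposition \ref{P:rec} with $m=2$, and fix $\delta<\min(\eps,1/K)$. Put $l=\lfloor\delta n\rfloor$ and $\Delta_n=N_{n+l}-N_n$. For two returns in $(n,n+l]$, the second gap is never a record. The pairs with $\tau_2<K$ contribute $O(G(n))$, and $\sum_{n<k\leq n+l}w(k)\leq\delta G(n)$. Therefore
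$$\Big|\E\binom{\Delta_n}2-\sum_{n<k\leq n+l}\hat u(k)G(n+l-k)\Big|\leq\eps\delta G(n)G(l)+o(G(n)^2).$$

Set $H(l)=\sum_{j<l}G(j)$, so that $H(l)\asymp lG(l)$ by subadditivity. We know that $\hat G(\lfloor nt\rfloor)/\hat G(n)\to t^\rho$ uniformly on $[1,2]$, and the function $k\mapsto G(n+l-k)$ is monotone. Summation by parts thus shows that the sum in the last display equals
$$\rho\,(1+O(\delta))\,\hat G(n)H(l)/n+o(G(n)^2).$$
Hence for all large $n$, with an implied constant that does not depend on $\eps$ or $\delta$,
$$\frac{\E\Delta_n^2}{\hat G(n)^2}=2\rho\,(1+O(\eps))\,\frac{H(\lfloor\delta n\rfloor)}{n\hat G(n)}.$$
The left-hand side converges, and the right-hand side shows that its limit is positive. Compare this identity at $n$ and at $\lfloor\lambda n\rfloor$. Every limit point of $H(\lfloor\lambda l\rfloor)/H(l)$ is then $\lambda^{1+\rho}(1+O(\eps))$. As $\eps$ is arbitrary, $H$ varies regularly with index $1+\rho$. By the monotone density theorem \cite{BGT}, $G$ varies regularly with index $\rho$.

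We finish with Kesten's Tauberian theorem \cite{Kesten}. It states that if a random walk on the line is symmetric and, for some interval $J$, the sum $\sum_{k\leq n}\P(S_k\in J)$ varies regularly with index $1-1/\alpha$, where $1<\alpha\leq2$, then its steps belong to the domain of attraction of the symmetric $\alpha$-stable law. Taking $J=(-1/2,1/2)$ completes the proof. \qed

\begin{remark}\label{R}
On the line, $\kappa$ depends on $\mu$ and need not exist. Suppose that $\mu$ is symmetric and gives a mass of order $2^{-j}$ to each block $[2^j,2^{j+1})$, $j\geq0$. Then $\psi\asymp|\theta|$, so every $p$ is admissible, $G$ varies slowly, and $\hat G(n)/G(n)\sim\hat R(1/n)/R(1/n)$.

If $\mu(x)=cx^{-2}$ for $x\neq0$, then $\psi\sim c'|\theta|$ and $\hat\psi\sim\psi$ at $0$, so $\kappa=1$. If instead $\mu(\pm2^j)=c2^{-j}$, the remaining mass being at $0$, then $\psi(\theta)\sim|\theta|F(\log_2|\theta|)$, where $F$ is continuous, positive, $1$-periodic and not constant. In that case
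$$\kappa=\int_0^1\frac{\dd x}{\sum_jj\eta(j)F(x+\log_2j)}\bigg/\int_0^1\frac{\dd x}{F(x)}<1,$$
by Jensen's inequality and the irrationality of $\log_23$.

Changing finitely many weights of $\mu$ does not affect these two values. Also, $R(s)$ and $\hat R(s)$ depend continuously on $\mu$ for fixed $s$. So if $\mu$ follows the two profiles alternately, over long enough runs of blocks, then $\hat G/G$ oscillates. For such a walk $G$ varies slowly, and yet \eqref{E:conv} fails for every normalization.
\end{remark}

\section{Additive functionals}\label{sec:add}

In this last section we establish Theorem \ref{T3}. We start with a ratio ergodic theorem.

\begin{lemma}\label{L:ratio}
Let $\ell\geq1$ be coprime to $r$, and fix $a\in\Z/\ell\Z$, $x\in\Z^d$ and $F\subset(\Z^d)^\ell$. The number of times $k\leq n$ such that $k\equiv a$, $\hat S_k=x$ and $(\hat X_{k+1},\dots,\hat X_{k+\ell})\in F$ is almost surely
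$$\big(\ell^{-1}\mu^{\otimes\ell}(F)+o(1)\big)N_n+O(1).$$
It is also $\ell^{-1}\mu^{\otimes\ell}(F)N_n+o(G(n))$ in $\mathrm L^1(\P)$.
\end{lemma}

\begin{proof}
The strong law of large numbers holds for step-reinforced walks with square integrable steps \cite[Theorem 1.1]{BR}. Applied to indicator functions of the steps, it shows that their empirical distribution converges a.s.\ to $\mu$. Hence the conditional law of the next $\ell$ steps given the past converges a.s.\ to $\mu^{\otimes\ell}$, in total variation.

The random walk $(S_k,k\bmod\ell)$ is irreducible and recurrent on $\Z^d\times\Z/\ell\Z$; let $\mu'$ be its step distribution. Let $N_n(y)$ count the visits of $(\hat S_k,k\bmod\ell)$ to $y$. If $N_\infty(y)=\infty$, then by L\'evy's extension of the Borel--Cantelli lemma, the number of jumps from $y$ to $y+z$ is $(\mu'(z)+o(1))N_n(y)$. So a.s., either all states are visited infinitely often or none is.

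In the first case, $h(y)=\liminf N_n(y)/N_n(y_0)$ satisfies $h(y)\geq\sum_z\mu'(z)h(y-z)$. By recurrence, $h\equiv h(y_0)=1$. Exchanging $y$ and $y_0$, we see that all the ratios converge to $1$. One more application of the Borel--Cantelli lemma takes $F$ into account. The last claim follows by uniform integrability.
\end{proof}

Recall that $b_n\asymp G(n)$. For $f$ with finite support, Theorem \ref{T3}(i) follows from the lemma with $\ell=1$. It extends to summable $f$, because $\E|A_n(f)|\leq CG(n)\sum|f|$. From now on, $f$ is as in Theorem \ref{T3}(ii).

\begin{lemma}\label{L:var}
We have $\E A_n(f)^2=\sigma^2\hat G(n)+o(G(n))$.
\end{lemma}

\begin{proof}
The transform $f^*(\theta)=\sum f(x)\e^{-\ii\theta\cdot x}$ vanishes on $\Theta$. Hence
$$\omega(\tau):=\int_\T|f^*|^2|\varphi|^\tau\dd\theta=O(\tau^{-3/2}),$$
and the series defining $\sigma^2$ converges. By Lemma \ref{L:ratio}, for each fixed $\tau\geq0$,
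$$\sum_{k\leq n}\E\big(f(\hat S_k)f(\hat S_{k+\tau})\big)=\hat G(n)\sum_xf(x)\,\E f(x+S_\tau)+o(G(n)).$$
It remains to control large $\tau$. With $\bk=(k,k+\tau)$, Fourier inversion gives
$$\big|\E\big(f(\hat S_k)f(\hat S_{k+\tau})\big)\big|\leq C\int_{D^2}\big(|\theta_2|^2+|\theta_1||\theta_2|\big)\E|\Phi|\,\dd\theta.$$

On the event where $s_1\geq ck$, $s_2\geq c\tau$ and $V_2\leq k^{1/2}\tau$, inequality \eqref{E:lnd} gives $|\theta_1|^2\leq CQk^{-1/2}$. Since $|\Phi|\leq\e^{-Q/2}$, this entails $|\theta_1||\Phi|\leq Ck^{-1/4}|\Phi|^{1/2}$. The three conditions fail with probabilities at most $C\e^{-ck}$, $C\e^{-c\tau}$ and $Ck^{-1/2}$ respectively. Split the expectation as in Lemma \ref{L:dom}(ii), and integrate first in $\theta_1$ as in \eqref{E:holder}. The last display is then at most
$$Cw_c(k)\Big(\tau^{-3/2}+k^{-1/4}\int_\T|\theta|\e^{-c\tau|\psi|}\dd\theta\Big).$$

Summed over $k\leq n$ and $\tau>M$, the first term gives at most $CM^{-1/2}G(n)$. For the second, splitting at $k=G(n)$ shows that $\sum_{k\leq n}k^{-1/4}w_c(k)=O(G(n)^{3/4})$. Splitting at $|\theta|=1/G(n)$ shows that
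$$\sum_{\tau\leq n}\int_\T|\theta|\e^{-c\tau|\psi|}\dd\theta\leq C\int_\T\frac{|\theta|\,\dd\theta}{1/n+|\psi|}=O(\log G(n)).$$
The product of these two bounds is $o(G(n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
We shall see that the fluctuations come from the order of the steps inside blocks of bounded length. Fix $\ell$ coprime to $r$. The measures $\sum_{i\leq k}\delta_{\hat X_i}$ form a Markov chain which determines $\hat S$. Let $\mathcal G$ be the sigma-field generated by its values at the multiples of $\ell$. Given $\mathcal G$, the bounded variables $\zeta_j=\sum_{i=1}^\ell f(\hat S_{j\ell+i})$ are independent.

For the ordinary walk, let $\mathcal M$ be the multiset of the first $\ell$ steps, and set
$$\zeta(x)=\sum_{i=1}^\ell f(x+S_i),\qquad\sigma_\ell^2=\ell^{-1}\sum_x\E\operatorname{Var}(\zeta(x)\mid\mathcal M).$$
We claim that
\begin{equation}\label{E:cvar}
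\sum_{j<n/\ell}\operatorname{Var}(\zeta_j\mid\mathcal G)=\sigma_\ell^2N_n+o(G(n))\qquad\text{in }\mathrm L^1(\P).
\end{equation}
Among the blocks whose steps all have norm at most $M$, only finitely many starting points and multisets contribute. For each of them, the conditional variance converges to that of the ordinary walk, and Lemma \ref{L:ratio} counts the corresponding blocks. For the other blocks, condition on the value of a large step. This freezes at most one of the clusters counted by $s((0,k])$, so
$$\P(\hat S_k=y,\ |\hat X_i|>M)\leq Cw_c(k)\,\mu(|z|>M).$$
Their expected contribution is thus at most $C_\ell\,\mu(|z|>M)G(n)$. Letting $M\to\infty$ proves \eqref{E:cvar}.

Next we check that $\sigma_\ell^2\to\sigma^2$. Expanding the square gives $\ell^{-1}\sum_x\E\zeta(x)^2\to\sigma^2$. Given $\mathcal M$, an independent copy of the first $\ell$ steps is obtained by applying a uniform permutation $\varpi$. By Parseval's identity,
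$$\ell^{-1}\sum_x\E\big(\E(\zeta(x)\mid\mathcal M)^2\big)\leq\ell^{-1}\sum_{i,j\leq\ell}\E\,\omega(d_{ij}),$$
where $d_{ij}$ is the size of the symmetric difference of $\{1,\dots,i\}$ and $\varpi\{1,\dots,j\}$. We have $d_{ij}\geq|i-j|$, and $d_{ij}\to\infty$ in probability when $i/\ell$ stays away from $0$ and $1$. As $\omega$ is non-increasing and summable, the right-hand side tends to $0$.

Apply Lindeberg's theorem conditionally on $\mathcal G$. By \eqref{E:cvar} and \eqref{E:conv},
$$b_n^{-1/2}\sum_{j<nt/\ell}\big(\zeta_j-\E(\zeta_j\mid\mathcal G)\big)\Longrightarrow W(\sigma_\ell^2Z_t)$$
in the sense of finite-dimensional distributions, with $W$ independent of $Z$. On the other hand, Lemma \ref{L:var}, \eqref{E:cvar} and orthogonality give
$$\E\Big(\sum_{j<n/\ell}\E(\zeta_j\mid\mathcal G)\Big)^2=(\sigma^2-\sigma_\ell^2)\hat G(n)+o(G(n)).$$
Since $A_n(f)$ differs from $\sum_{j<n/\ell}\zeta_j$ by $O(\ell)$, it only remains to let $\ell\to\infty$.
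\end{proof}

\end{document}
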